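\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mse}{\mathsf{mse}}
\newcommand{\ind}[1]{1_{\{#1\}}}

\begin{document}
\title{A Short Proof that Threshold Sampling of the Wiener Process Is Optimal over a Channel with Random Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit the real-time estimation of a Wiener process whose samples reach the estimator through a queue with i.i.d.\ service times. Sun, Polyanskiy, and Uysal showed that a threshold policy minimizes the mean square error under a sampling rate constraint, and they determined the threshold and the minimum error. We give a short proof of their theorem under the same hypotheses. The proof bounds the error of an arbitrary policy directly, by completing a square during the idle periods of the server and adding up second moments during its busy periods. It needs no Markov decision formulation, fractional programming, optimal stopping theory, or duality theorem. Policies that take samples while the server is busy are covered by the same bound.
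\end{abstract}

\section{Introduction}

A controller that acts on a distant system, such as a vehicle or a power grid, sees that system only through delayed samples. The quality of its view depends on when the samples are taken. The age of information \cite{Kaul} measures this quality by the time elapsed since the newest delivered sample was taken. A sampler that watches the signal can aim at the estimation error itself, and spend its samples when the signal has moved.

A basic model of this situation was introduced by Sun, Polyanskiy, and Uysal \cite{SPU}. Samples of a Wiener process $W_t$ are sent through a first-in, first-out (FIFO) queue with i.i.d.\ service times, and the estimate $\hat W_t$ is the value of the last delivered sample. The sampler minimizes the long-run mean square error (MSE) while keeping its average rate at most $f_{\max}$. The main theorem of \cite{SPU} says that it should wait until the server is idle and $|W_t-\hat W_t|\ge\sqrt\beta$, where $\beta$ solves an explicit equation.

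The proof in \cite{SPU} is a chain of reductions. It removes policies that queue samples, converts the time average into a ratio of per-sample costs, linearizes the ratio by Dinkelbach's method, and decouples the Lagrangian using sufficient statistics. It then solves an optimal stopping problem with excessive functions and the It\^o--Tanaka--Meyer formula, and closes the duality gap with a geometric multiplier. Our aim is to replace this chain with one direct estimate. The contributions are the following.

\begin{itemize}
\item We prove the main theorem of \cite{SPU} in full: for every service time distribution with a finite second moment, with or without a rate constraint, and against all policies admitted there. The optimal stopping step becomes the inequality $\E[Z^2]\ge(\E[Z])^2$.
\item We work with the time-average MSE itself, on a finite horizon. No equivalence between average-cost criteria is needed, and the regeneration assumption of \cite{SPU} is used only to obtain a law of large numbers for the sampling times.
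\item We do not remove queued samples in advance. Queueing only shifts the mean of a Gaussian variable, and the shift cannot help. This avoids an exchange argument in \cite{SPU} that is not valid for all signal-dependent policies (Remark~\ref{rem:queue}).
\end{itemize}

Section~\ref{sec:related} reviews earlier work and the origins of the ideas we use. Section~\ref{sec:model} sets up the problem, Section~\ref{sec:result} states the theorem, and Section~\ref{sec:proof} proves it. The lemmas are verified in the appendices.

\section{Related Work}\label{sec:related}

For a channel without delay, \AA str\"om and Bernhardsson \cite{Astrom} showed that threshold sampling outperforms periodic sampling. Rabi, Moustakides, and Baras \cite{Rabi} and Nar and Ba\c{s}ar \cite{Nar} found optimal samplers of the Wiener process through optimal stopping. Guo and Kostina \cite{Guo} treated a constraint on the bit rate.

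The result of \cite{SPU} has been extended in several directions. Ornee and Sun \cite{Ornee} treated the Ornstein--Uhlenbeck process, which has the Wiener process as a limit, by similar reductions and a free boundary method. Tsai and Wang \cite{Tsai} allowed two-way delay. Tang, Sun, and Tassiulas \cite{Tang} took the theorem as the starting point for learning the threshold online. Pan, Sun, and Shroff \cite{Pan} allowed packet losses, using value iteration and a free boundary method. Their Corollary~1 gives another proof of the case $f_{\max}=\infty$, for service times bounded away from zero and policies that never queue a sample, with a domination condition in place of regeneration.

The closest work to ours is \cite{SPU}. The theorem is due to its authors, as is the use in this model of the moment identities \eqref{eq:wald} below. Our function $\psi$ is, up to a constant factor, the gap between value and reward in their Lemma~4, and our bound has the form of their Lagrangian. None of their lemmas is assumed here. Comparing the fourth moment of an increment with the square of its second moment is a known way to prove that hitting times are efficient when there is no delay; see Fukasawa \cite{Fukasawa}. Lemma~\ref{lem:idle} adapts this idea to a nonzero initial error. Lemma~\ref{lem:queue} rests on the one-dimensional case of Anderson's inequality \cite{Anderson}, and related uses of symmetry and unimodality are standard in remote estimation \cite{Hajek,Lipsa}. What we add is the accounting over idle and busy periods, which makes these elementary facts sufficient.

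\section{System Model and Problem Formulation}\label{sec:model}

\subsection{Channel and Estimator}
Let $W_t$ be a standard Wiener process with $W_0=0$. Let $Y,Y_1,Y_2,\ldots$ be i.i.d.\ nonnegative random variables, independent of $W$, with $\E[Y^2]<\infty$. Sample $i$ is taken at time $S_i$, where $0\le S_1\le S_2\le\cdots$. It enters service at time $G_i$ and is delivered at time $D_i$, where
\begin{equation}
G_i=\max(S_i,D_{i-1}),\qquad D_i=G_i+Y_i,\qquad S_0=G_0=D_0=0 .
\end{equation}
As in \cite{SPU}, the estimate is $\hat W_t=W_{S_i}$ for $t\in[D_i,D_{i+1})$. We write $e_t=W_t-\hat W_t$ for the error.

\subsection{Sampling Policies}
The sampler observes the signal and receives an immediate acknowledgement of each delivery. Let $\Pi$ be the set of policies $\pi=(S_1,S_2,\ldots)$ with the following two properties.
\begin{itemize}
\item[(i)] \emph{Causality.} Each $S_i$ is a stopping time of the filtration generated by $W$ and $Y_1,\ldots,Y_{i-1}$, these service times being known from time $0$. Filtrations are taken right-continuous and complete.
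\item[(ii)] \emph{Regeneration.} There are finite random integers $0\le k_1<k_2<\cdots$ such that the blocks $(S_{i+1}-S_i)_{k_j\le i<k_{j+1}}$, $j\ge1$, are i.i.d.\ and independent of the initial block. Moreover, $\E[k_2-k_1]<\infty$, $\E[S_{k_1}^2]<\infty$, and $0<\E[(S_{k_2}-S_{k_1})^2]<\infty$.
\end{itemize}
Property (ii) is the assumption made in \cite{SPU}. Property (i) holds for every online policy of \cite{SPU}, because the acknowledgements received before sample $i$ is taken concern only earlier samples.

For $\beta>0$, the \emph{threshold policy} $\pi_\beta$ is defined by
\begin{equation}\label{eq:policy}
S_{i+1}=\inf\{t\ge D_i:\ |W_t-W_{S_i}|\ge\sqrt\beta\},\qquad i=0,1,\ldots
\end{equation}
It uses only the signal and the acknowledgements. Thus, if it is optimal in $\Pi$, it is also optimal in the class of \cite{SPU}.

\subsection{Optimal Sampling Problem}
Put $J(T)=\E[\int_0^T e_t^2\,dt]$ and $\mse(\pi)=\limsup_{T\to\infty}J(T)/T$. Given $f_{\max}\in(0,\infty]$, the problem is
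\begin{equation}\label{eq:problem}
\mse_{\mathrm{opt}}=\inf_{\pi\in\Pi}\ \mse(\pi)
\qquad\text{s.t.}\qquad
\liminf_{n\to\infty}\frac{\E[S_n]}{n}\ge\frac1{f_{\max}} .
\end{equation}

\section{Optimal Sampling Policy}\label{sec:result}

\begin{theorem}[{\cite[Theorem 1]{SPU}}]\label{thm:main}
Suppose that $\Pr[Y>0]>0$ or $f_{\max}<\infty$. Then the equation
\begin{equation}\label{eq:root}
\E[\max(\beta,W_Y^2)]=\max\left(\frac1{f_{\max}},\ \frac{\E[\max(\beta^2,W_Y^4)]}{2\beta}\right)
\end{equation}
has a unique root $\beta>0$. For this root, $\pi_\beta$ solves \eqref{eq:problem}, and
\begin{equation}\label{eq:value}
\mse_{\mathrm{opt}}=\frac{\E[\max(\beta^2,W_Y^4)]}{6\,\E[\max(\beta,W_Y^2)]}+\E[Y].
\end{equation}
If $Y=0$ almost surely and $f_{\max}=\infty$, then $\mse_{\mathrm{opt}}=0$, which is the limit of \eqref{eq:value} as $\beta\downarrow0$.
\end{theorem}
\begin{proof}
Given in Section~\ref{sec:proof}.
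\end{proof}

The last case is the one written as $\beta=0$ in \cite{SPU}. It describes continuous observation of the signal, which is a limit of policies in $\Pi$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

After some preliminaries, we bound the error of an arbitrary policy during idle periods and then during busy periods. Adding the two bounds gives a lower bound on the MSE. Finally, we check that the threshold policy meets it.

\subsection{Preliminaries}
Write $x\wedge y=\min(x,y)$, $x_+=\max(x,0)$, $m=\E[Y]$, and $q=\E[Y^2]/2$. For $\beta\ge0$, define
\begin{equation}
M=\max(\beta,W_Y^2),\qquad
\ell=\E[M],\qquad
\lambda=\tfrac16\E[2\beta M-M^2],\qquad
\psi(x)=\tfrac16(\beta-x^2)_+^2 .
\end{equation}
The number $\lambda$ will act as the price of one sample. Checking the cases $W_Y^2\ge\beta$ and $W_Y^2<\beta$ shows that
\[
2\beta M-M^2=\beta^2-(W_Y^2-\beta)_+^2=2\beta W_Y^2-W_Y^4+6\psi(W_Y).
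\]
Since $\E[W_Y^2]=m$ and $\E[W_Y^4]=6q$, it follows that
\begin{equation}\label{eq:lambda}
\lambda=\tfrac16\left(\beta^2-\E[(W_Y^2-\beta)_+^2]\right)=\frac{\beta m}{3}+\E[\psi(W_Y)]-q .
\end{equation}

Let $Z_t$ be a Wiener process, with respect to some filtration, started at $x$. The processes $Z_t^2-t$ and $Z_t^4-6\int_0^tZ_s^2\,ds$ are martingales \cite[Section 2.4]{MP}. Hence, for every bounded stopping time $\tau$,
\begin{equation}\label{eq:wald}
\E[Z_\tau^2]=x^2+\E[\tau],\qquad
\E[Z_\tau^4]=x^4+6\,\E\left[\int_0^\tau Z_t^2\,dt\right].
\end{equation}

Let $\F_t$ be the filtration generated by $W$, with all the $Y_i$ known from time $0$. Then $W$ is a Wiener process for this filtration, and $S_i,G_i,D_i$ are stopping times. By the strong Markov property, \eqref{eq:wald} can be applied conditionally on the past at any of these times. By causality,
\begin{equation}\label{eq:indep}
Y_i\ \text{ is independent of }\ (W,S_{i-1},G_i).
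\end{equation}
We use the notation
\[
X_i=W_{G_i}-W_{S_{i-1}},\qquad V_i=W_{D_i}-W_{S_i},\qquad p_i=\Pr[G_i\le T],
\]
where $T>0$ is the horizon. Thus the $i$-th service starts with error $X_i$, and the idle period after it starts with error $V_i$. The lower bound uses regeneration only through the following standard fact.

\begin{lemma}\label{lem:rate}
For each $\pi\in\Pi$ there is a constant $\mu=\mu(\pi)\in(0,\infty)$ such that $S_n/n\to\mu$ almost surely and $\E[S_n]/n\to\mu$. In particular, $D_n\to\infty$, and the constraint in \eqref{eq:problem} says that $\mu\ge1/f_{\max}$.
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:rate}.
\end{proof}

\subsection{The Error during Idle Periods}
Completing a square in \eqref{eq:wald} bounds the cost of any waiting rule.

\begin{lemma}\label{lem:idle}
With $Z_t$, $x$, and $\tau$ as in \eqref{eq:wald},
\[
\E\left[\int_0^\tau Z_t^2\,dt\right]\ge\frac\beta3\,\E[\tau]-\psi(x).
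\]
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:idle}.
\end{proof}

For a sample that did not wait in the queue, $V_i$ is distributed as $W_Y$. Waiting in the queue can only reduce the expected deduction $\psi(V_i)$.

\begin{lemma}\label{lem:queue}
For $i\ge1$, we have $\E[\psi(V_i)\ind{G_i\le T}]\le p_i\,\E[\psi(W_Y)]$.
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:queue}.
\end{proof}

On the idle period $[D_i,G_{i+1})$ we have $e_t=V_i+(W_t-W_{D_i})$. Apply Lemma~\ref{lem:idle} conditionally on $\F_{D_i}$, on the event $\{D_i\le T\}$, with $\tau=G_{i+1}\wedge T-D_i$. This gives
\begin{equation}\label{eq:idle0}
I_i:=\E\left[\int_{D_i\wedge T}^{G_{i+1}\wedge T}e_t^2\,dt\right]
\ge\frac\beta3\,\E[G_{i+1}\wedge T-D_i\wedge T]-\E[\psi(V_i)\ind{D_i\le T}].
\end{equation}
For $i=0$, the last term is $\psi(0)=\beta^2/6$. For $i\ge1$, it is at most $p_i\E[\psi(W_Y)]$ by Lemma~\ref{lem:queue}. Also, for $i\ge1$, \eqref{eq:indep} gives $\E[D_i\wedge T-G_i\wedge T]\le\E[Y_i\ind{G_i\le T}]=mp_i$. By \eqref{eq:lambda}, therefore,
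\[
I_i\ge\frac\beta3\,\E[G_{i+1}\wedge T-G_i\wedge T]-(\lambda+q)p_i,\qquad i\ge1 .
\]
The sum telescopes, and $G_{n+1}\ge S_{n+1}$. Hence, for every $n\ge1$,
\begin{equation}\label{eq:idle}
\sum_{i=0}^nI_i\ge\frac\beta3\,\E[S_{n+1}\wedge T]-(\lambda+q)\sum_{i=1}^np_i-\frac{\beta^2}6 .
\end{equation}

\subsection{The Error during Busy Periods}
The squared error grows at unit rate on average, and the $i$-th delivery removes at most $X_i^2$ of it on average. This leads to the next lemma, which accounts for the term $\E[Y]$ in \eqref{eq:value}.

\begin{lemma}\label{lem:busy}
For every $\pi\in\Pi$ and $T>0$, we have $\sum_{i\ge1}\E[X_i^2\ind{G_i\le T}]\ge T-\E[e_T^2]$.
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:busy}.
\end{proof}

To keep the horizon deterministic, we count only the first $K$ time units of each service. Put $m_K=\E[Y\wedge K]$ and $q_K=\E[(Y\wedge K)^2]/2$. On $[G_i,D_i)$ we have $e_t=X_i+(W_t-W_{G_i})$, whose second moment given $\F_{G_i}$ is $X_i^2+t-G_i$. Integrating and using \eqref{eq:indep}, we get
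\[
B_i:=\E\left[\ind{G_i\le T}\int_{G_i}^{G_i+(Y_i\wedge K)}e_t^2\,dt\right]=m_K\,\E[X_i^2\ind{G_i\le T}]+q_Kp_i .
\]
Whenever $\E[e_T^2]<\infty$, Lemma~\ref{lem:busy} now yields
\begin{equation}\label{eq:busy}
\sum_{i\ge1}B_i\ge m_K\left(T-\E[e_T^2]\right)+q_K\sum_{i=1}^np_i .
\end{equation}

\subsection{A Lower Bound for All Policies}

\begin{theorem}\label{thm:lower}
Let $\beta>0$ be such that $\lambda\ge0$. Then every $\pi\in\Pi$ satisfies
\begin{equation}\label{eq:lower}
\mse(\pi)\ge m+\frac\beta3-\frac{\lambda}{\mu(\pi)} .
\end{equation}
\end{theorem}
\begin{proof}
We may assume that $\mse(\pi)<\infty$. Since $J(T)=\int_0^T\E[e_t^2]\,dt$, there is then a sequence of horizons $T\to\infty$ along which $\E[e_T^2]$ is bounded. The intervals of integration in the $I_i$ and $B_i$ do not overlap and lie in $[0,T+K]$. Add \eqref{eq:idle} and \eqref{eq:busy}, and use $p_i\le1$ and $\lambda+q-q_K\ge0$, to obtain
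\[
J(T+K)\ge m_K\left(T-\E[e_T^2]\right)+\frac\beta3\,\E[S_{n+1}\wedge T]-(\lambda+q-q_K)\,n-\frac{\beta^2}6 .
\]
Take $K=\sqrt T$ and $n=\lceil T/\mu\rceil$, divide by $T$, and let $T\to\infty$ along the sequence. We have $(T+K)/T\to1$, $m_K\to m$, and $q_K\to q$. By Lemma~\ref{lem:rate}, $S_{n+1}/T\to1$ almost surely, so $\E[S_{n+1}\wedge T]/T\to1$ by bounded convergence. The limit is \eqref{eq:lower}.
\end{proof}

\subsection{Attainment of the Bound}
The MSE of a threshold policy follows from \eqref{eq:wald} and the elementary renewal theorem.

\begin{lemma}\label{lem:threshold}
For every $\beta>0$, we have $\pi_\beta\in\Pi$, $\mu(\pi_\beta)=\ell$, and
\[
\mse(\pi_\beta)\le m+\frac{\E[M^2]}{6\ell}=m+\frac\beta3-\frac\lambda\ell .
\]
\end{lemma}
\begin{proof}
Deferred to Appendix~\ref{app:threshold}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\beta>0$, the number $\ell-\E[M^2]/(2\beta)$ has the sign of $\lambda$. So \eqref{eq:root} is equivalent to
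\begin{equation}\label{eq:slack}
\min\left(\ell-\frac1{f_{\max}},\ \lambda\right)=0 .
\end{equation}
As functions of $\beta\ge0$, both $\ell$ and $\lambda$ are continuous, strictly increasing, and unbounded. For $\lambda$ this is seen from the first expression in \eqref{eq:lambda}. For $\ell$ it holds because $\ell\ge\beta$ and $\Pr[W_Y^2<\beta]>0$ for all $\beta>0$. At $\beta=0$, the left side of \eqref{eq:slack} equals $\min(m-1/f_{\max},-q)$, which is negative if $\Pr[Y>0]>0$ or $f_{\max}<\infty$. In that case there is a unique root $\beta>0$.

At this root, $\lambda\ge0$ and $\ell\ge1/f_{\max}$, so $\pi_\beta$ is feasible. Let $\pi$ be any feasible policy. By \eqref{eq:slack}, either $\lambda=0$ or $\ell=1/f_{\max}\le\mu(\pi)$. In both cases $\lambda/\mu(\pi)\le\lambda/\ell$. Theorem~\ref{thm:lower} and Lemma~\ref{lem:threshold} give
\[
\mse(\pi)\ge m+\frac\beta3-\frac\lambda\ell=m+\frac{\E[M^2]}{6\ell}\ge\mse(\pi_\beta).
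\]
Hence $\pi_\beta$ is optimal, and taking $\pi=\pi_\beta$ gives \eqref{eq:value}.

If $Y=0$ almost surely and $f_{\max}=\infty$, then every $\pi_\beta$ is feasible and $\mse(\pi_\beta)\le\beta/6$. Hence $\mse_{\mathrm{opt}}=0$.
\end{proof}

\begin{remark}\label{rem:queue}
The proof of \cite[Lemma 1]{SPU} replaces a queued sample $W_{S_i}$ by $W_{G_i}$, keeps the delivery times, and asserts that the expected error on $[D_i,D_{i+1})$ does not increase. This can fail when $D_{i+1}$ depends on the signal. For example, let $Y=1$ and $S_1=S_2=0$, so that $G_2=1$ and $D_2=2$. Put $\xi=W_1$ and $\eta=W_2-W_1$. Let $S_3=2$ if $\xi\eta\ge0$ and $S_3=12$ otherwise. Then
\[
\E\left[\int_{D_2}^{D_3}\left((W_t-W_{S_2})^2-(W_t-W_{G_2})^2\right)dt\right]
=\E\left[(1+10\cdot\ind{\xi\eta<0})(\xi^2+2\xi\eta)\right]=6-\frac{20}{\pi}<0 .
\]
The conclusion drawn in \cite{SPU}, that an optimal policy need not queue samples, is correct and follows from the proof above.
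\end{remark}

\section{Conclusion}
We have given an elementary proof of the threshold theorem of Sun, Polyanskiy, and Uysal. A policy with mean inter-sampling time $\mu$ has MSE at least $\E[Y]+\beta/3-\lambda/\mu$, whether or not it queues samples. The threshold policy meets this bound, and the equation for its threshold says that either the price $\lambda$ is zero or the rate constraint is tight.

\appendices

\section{Proof of Lemma \ref{lem:rate}}\label{app:rate}
By the strong law of large numbers, $S_{k_j}/j\to\E[S_{k_2}-S_{k_1}]$ almost surely and in $L^1$, and $k_j/j\to\E[k_2-k_1]$ almost surely. Let $\mu$ be the ratio of these limits. For $k_j\le n<k_{j+1}$ we have $S_{k_j}/k_{j+1}\le S_n/n\le S_{k_{j+1}}/k_j$, so $S_n/n\to\mu$ almost surely. Since $n\le k_{n+1}$, the variables $S_n/n\le S_{k_{n+1}}/n$ are uniformly integrable, and their means also converge to $\mu$.

\section{Proof of Lemma \ref{lem:idle}}\label{app:idle}
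By \eqref{eq:wald} and the nonnegativity of the variance of $Z_\tau^2$,
\begin{align*}
6\,\E\left[\int_0^\tau Z_t^2\,dt\right]-2\beta\,\E[\tau]
&=\E[(Z_\tau^2-\beta)^2]-(x^2-\beta)^2\\
&\ge(x^2+\E[\tau]-\beta)^2-(x^2-\beta)^2\\
&\ge(x^2-\beta)_+^2-(x^2-\beta)^2=-6\psi(x).
\end{align*}

\section{Proof of Lemma \ref{lem:queue}}\label{app:queue}
Given $\F_{G_i}$, the variable $V_i$ is Gaussian with mean $W_{G_i}-W_{S_i}$ and variance $Y_i$. Among Gaussian laws with a given variance, the centered one gives the largest mass to each interval $(-r,r)$, because its density is even and decreasing in $|x|$. (For variance zero the claim is trivial.) Every nonempty level set $\{\psi>u\}$, $u>0$, is such an interval. Integrating over $u$ gives $\E[\psi(V_i)\mid\F_{G_i}]\le\varphi(Y_i)$, where $\varphi(y)=\E[\psi(W_y)]$. Multiply by $\ind{G_i\le T}$, take expectations, and use \eqref{eq:indep}.

\section{Proof of Lemma \ref{lem:busy}}\label{app:busy}
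For $i\ge0$, the first identity in \eqref{eq:wald}, applied from time $D_i$, gives
\[
\E\left[(W_{D_{i+1}\wedge T}-W_{S_i})^2\ind{D_i\le T}\right]=\E[V_i^2\ind{D_i\le T}]+\E[D_{i+1}\wedge T-D_i\wedge T].
\]
On $\{D_i\le T<D_{i+1}\}$, the square on the left is $e_T^2$. All terms are nonnegative, $V_0=0$, and $D_i\to\infty$. Summing over $i$ therefore gives
\[
\E[e_T^2]+\sum_{i\ge1}\E\left[(W_{D_i}-W_{S_{i-1}})^2\ind{D_i\le T}\right]=T+\sum_{i\ge1}\E[V_i^2\ind{D_i\le T}].
\]
The event $\{D_i\le T\}$ belongs to $\F_{G_i}$, and
\[
\E[(W_{D_i}-W_{S_{i-1}})^2\mid\F_{G_i}]=X_i^2+Y_i,\qquad \E[V_i^2\mid\F_{G_i}]\ge Y_i .
\]
The sum $\sum_iY_i\ind{D_i\le T}$ is at most $T$, so its expectation can be cancelled from both sides. What remains is $\E[e_T^2]+\sum_{i\ge1}\E[X_i^2\ind{D_i\le T}]\ge T$. The lemma follows because $G_i\le D_i$.

\section{Proof of Lemma \ref{lem:threshold}}\label{app:threshold}
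Let $\tau=\inf\{t\ge Y:|W_t|\ge\sqrt\beta\}$, so that $W_\tau^2=M$. The exit time of a Wiener process from a fixed bounded interval has moments bounded uniformly in the starting point, so $\E[\tau^2]<\infty$. Also, $\sup_{t\le\tau}|W_t|\le\sqrt\beta+\sup_{t\le Y}|W_t|$, which has a finite fourth moment by Doob's inequality and $\E[Y^2]<\infty$. We may thus apply \eqref{eq:wald} to $\tau\wedge t$ and let $t\to\infty$, obtaining
\[
\E[\tau]=\ell,\qquad \E\left[\int_0^\tau W_t^2\,dt\right]=\frac{\E[M^2]}6 .
\]
Under $\pi_\beta$ we have $G_i=S_i$. By the strong Markov property, the times $S_{i+1}-S_i$ are independent. For $i\ge1$ they are distributed as $\tau$, and $S_1$ is distributed as $\tau$ with $Y$ replaced by $0$. Hence $\pi_\beta\in\Pi$, with $k_j=j$, and $\mu(\pi_\beta)=\ell$.

Let $C_i=\int_{D_i}^{D_{i+1}}e_t^2\,dt$. For $i\ge1$, the variable $C_i$ is a function of $(W_{S_i+t}-W_{S_i})_{t\ge0}$, $Y_i$, and $Y_{i+1}$. It is therefore independent of $S_i$ and distributed as $\int_Y^{\tau+Y'}W_t^2\,dt$, where $Y'$ is an independent copy of $Y$. Since $\E[\int_0^YW_t^2\,dt]=q$ and $\E[\int_\tau^{\tau+Y'}W_t^2\,dt]=m\ell+q$, we have
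\[
\E[C_i]=\frac{\E[M^2]}6+m\ell,\qquad i\ge1 .
\]
In the same way, $\E[C_0]<\infty$. Because $S_i\le D_i$,
\[
J(T)\le\E[C_0]+\sum_{i\ge1}\E[C_i\ind{S_i\le T}]=\E[C_0]+\left(\frac{\E[M^2]}6+m\ell\right)\sum_{i\ge1}\Pr[S_i\le T].
\]
The elementary renewal theorem for delayed renewal processes \cite[Chapter 3]{Ross} states that $T^{-1}\sum_{i\ge1}\Pr[S_i\le T]\to1/\ell$. This proves the inequality in the lemma. The equality is the definition of $\lambda$.

\end{document}
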